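\documentclass[letterpaper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
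\DeclareMathOperator{\rk}{rk}

\title{Bounds on the number of rational points of curves\\ via theta groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit bound for the number of rational points on a curve of genus $g\ge2$ over a number field, in terms of the discriminant of the field and the primes of bad reduction. The exponents in the bound are $O(2^g\log g/g)$ and do not depend on the field, whereas those previously available were of size about $2^{8g^2}$ and grew with its degree. The main step is a bound for the $2$-Selmer group of a principally polarised abelian variety, obtained by comparing short vectors in twists of the $2^g$-dimensional representation of a theta group.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve of genus $g\ge 2$ over a number field $F$, and let $J$ be its Jacobian. One can bound $\#C(F)$ in two steps. The first is Vojta's method, which gives a bound in terms of $g$ and the rank of $J(F)$ by work of Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuhne}. Yu--Yuan--Zhou \cite[Thm.\ 1.3]{YYZ} made this explicit. They showed that, for every such $C$ and $F$,
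\begin{equation}\label{eq:YYZ}
\#C(F)\le 10^{13}g^8\Bigl(1+\frac{3\log g}{g}\Bigr)^{\rk J(F)}.
\end{equation}
The second step is to bound the rank by descent, that is, by comparing the global and local Kummer maps:
\[ \begin{tikzcd}
J(F)/2J(F)\ar[hookrightarrow]{r}{\delta}\ar{d} & H^1(F,J[2])\ar{d}\\
\prod_w J(F_w)/2J(F_w)\ar[hookrightarrow]{r}{\delta} & \prod_w H^1(F_w,J[2])
\end{tikzcd} \]
Here $w$ runs over the places of $F$. The classes in $H^1(F,J[2])$ which lie in the image of $\delta$ at every place form the Selmer group $\Sel_2(J/F)$, and its dimension over $\F_2$ is at least $\rk J(F)$.

Write $d=[F:\Q]$, let $\Delta_F$ be the absolute value of the discriminant of $F$, and for a finite set of primes $S$ put $N_S=\prod_{\p\in S}\Nm\p$. The Selmer group is usually bounded by passing to a field over which $2$-torsion points are rational and estimating a class number. In this way R\'emond \cite[Prop.\ 5.1]{Remond}, following Ooe--Top \cite{OT}, showed that if $J$ has good reduction outside $S$, then
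\begin{equation}\label{eq:Remond}
\rk J(F)\le \frac{gd\,2^{8g^2}}{\log 4}\bigl(4dg^2\log N_S+\log\Delta_F+g^2d^2\log 16\bigr).
\end{equation}

We bound the Selmer group without using any class group, and obtain the following.

\begin{theorem}\label{t:main}
Let $F$ be a number field of degree $d$, let $S$ be a finite set of primes of $F$ and let $g\ge2$. Put $\kappa_g=12\cdot 2^g(\log_2 g)/g$. Then
\[ \#C(F)\le 10^{13}g^8\bigl(4^{(g+2)^2d}\,N_S\,\Delta_F\bigr)^{\kappa_g} \]
for every smooth projective geometrically connected curve $C/F$ of genus $g$ whose Jacobian has good reduction outside $S$. In particular, this holds if $C$ has good reduction outside $S$.
\end{theorem}

This is a consequence of \eqref{eq:YYZ} and the next theorem, whose proof is independent of \cite{YYZ}.

\begin{theorem}\label{t:selmer}
Let $F$ and $S$ be as above, and let $A/F$ be a principally polarised abelian variety of dimension $g\ge1$ with good reduction outside $S$. Then
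\[ \dim_{\F_2}\Sel_2(A/F)\le 2^{g+2}\bigl(\log_2(N_S\Delta_F)+2(g+2)^2d\bigr). \]
\end{theorem}

The existence of a bound $N(F,S,g)$ for curves with good reduction outside $S$ follows from Faltings' theorems. Lemos--Torzewski \cite[Thm.\ 1.1]{LT} gave another proof, without an explicit value, using the method of Lawrence--Venkatesh \cite{LV}. The best explicit value we know of for general curves is \cite[Thm.\ 1.6]{YYZ}, which uses \eqref{eq:Remond}. (For hyperelliptic curves much more can be said; see \cite[Thm.\ 1.7]{YYZ}.) Theorem \ref{t:main} improves on it in each parameter.
\begin{itemize}
\item For fixed $F$ and $S$, the logarithm of the bound drops from $O(2^{8g^2}g^2\log g)$ to $O(2^gg\log g)$.
\item For fixed $g$, it drops from $O(d^2\log N_S+d\log\Delta_F+d^3)$ to $O(\log N_S+\log\Delta_F+d)$.
\item For $F=\Q$ and $g=3$, the exponent of $N_S$ drops from more than $10^{23}$ to less than $51$.
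\end{itemize}
Part of this gain is routine. Carrying out the classical argument over the \'etale algebra of $A[2]$, as in \cite{BPS}, leads to a bound shaped like Theorem \ref{t:selmer} with $4^g$ in place of $2^g$, up to factors polynomial in $g$. The new point is that the degree $4^g$ of this algebra can be replaced by its square root.

A proof of Vojta's conjecture has recently been announced by OpenAI; see \cite[Thm.\ 2.2]{JOP} for the statement. By Caporaso--Harris--Mazur \cite{CHM} and Pacelli \cite{Pacelli}, it would give a bound for $\#C(F)$ depending only on $g$ and $d$. For fixed $g$ and $d$ and large $N_S\Delta_F$, that would be stronger than Theorem \ref{t:main}. However, that argument treats each pair $(g,d)$ separately, and we know of no rate of growth in $g$ or $d$ obtained from it. We make no use of it.

The idea of the proof is as follows. A Selmer class $\xi$ determines an $F$-vector space $W_\xi$ of dimension $2^g$ on which $A[2]$ acts projectively, through involutions $U_v$. A vector $s$ and a covector $t$ give algebraic numbers $t(U_vs)^2$, and these nearly determine $\xi$. By the geometry of numbers, $s$ and $t$ can be chosen so that the numbers are small and have small denominators. They are then determined by their residues modulo a moderate power of $2$. Although there are $4^g$ numbers, their residues depend only on the $2\cdot2^g$ coordinates of $s$ and $t$, and counting the residues of these coordinates gives the bound.

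Several ingredients are borrowed. The spaces $W_\xi$ come from Mumford's theta groups \cite[\S23]{Mumford}. Their use in descent goes back to Cassels \cite{Cassels} and is developed in \cite{CFOSS} for elliptic curves and in \cite{PR} for abelian varieties. Cremona--Fisher--Stoll \cite{CFS} reduce coverings of elliptic curves with respect to the invariant inner product that we use. Counting arithmetic objects through the invariants of short vectors is the method of Ellenberg--Venkatesh \cite{EV} for number fields; see also \cite{Dummit}.

One would like to replace $2^g$ by a polynomial in $g$. We have not been able to do this, and we discuss the question in Remark \ref{r:poly}.

\section{Theta spaces}\label{s:theta}

This section sets up notation and the linear algebra on which the proof rests.

\begin{notation}
\begin{itemize}
\item Let $F,d,\Delta_F,S,N_S$ be as above. Write $\fd$ for the different of $F$, so that $\Nm\fd=\Delta_F$, and $\bar\Z$ for the ring of integers of $\bar F$.
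\item Fix an abelian variety $A/F$ of dimension $g\ge1$ with good reduction outside $S$, and a principal polarisation $\lambda\colon A\to A^\vee$ over $F$. Put $n=2^g$.
\item Let $V=A[2](\bar F)$ and let $e\colon V\times V\to\{\pm1\}$ be the Weil pairing attached to $\lambda$. It is alternating, non-degenerate and Galois invariant, and $\#V=n^2$.
\item The letter $k$ denotes $F$, a completion of $F$, or a finite extension of one of these. We fix an embedding $\bar F\subseteq\bar k$, write $G_k=\Gal(\bar k/k)$, and let $k(V)$ be the field of definition of the points of $V$.
\end{itemize}
\end{notation}

\begin{definition}\label{d:theta}
A \emph{theta space} over $k$ is an $n$-dimensional $k$-vector space $W$ together with elements $U_v\in\GL(W_{\bar k})$ for $v\in V$, each given up to sign, such that for all $u,v\in V$ and $\sigma\in G_k$:
\begin{enumerate}[a)]
\item $U_v^2=1$ and $U_uU_v\in\bar k^\times U_{u+v}$;
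\item $U_uU_v=e(u,v)U_vU_u$;
\item $\sigma(U_v)=\pm U_{\sigma v}$.
\end{enumerate}
An \emph{isomorphism} from $(W,U_v)$ to $(W',U'_v)$ is a linear isomorphism $\phi$ with $\phi U_v\phi^{-1}=\pm U'_v$ for all $v$.
\end{definition}

By a), we have $U_0=\pm1$. Since $(U_uU_v)^2=e(u,v)$, the scalar in a) is a fourth root of unity. Hence
\[ H=\{\zeta U_v \mid \zeta^4=1,\ v\in V\} \]
is a finite group, and it is stable under $G_k$.

If $v\ne0$, then b) shows that $U_v$ is conjugate to $-U_v$. It therefore has trace zero, and its two eigenspaces have dimension $n/2$. It follows that $\tr(U_uU_v)$ equals $n$ if $u=v$ and $0$ otherwise. So the $n^2$ operators $U_v$ form a basis of $\End(W_{\bar k})$, and
\begin{equation}\label{eq:expansion}
X=\frac1n\sum_{v\in V}\tr(XU_v)\,U_v\qquad\text{for all }X\in\End(W_{\bar k}).
\end{equation}

\begin{lemma}\label{l:twists}
Let $W,W'$ be theta spaces over $k$.
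\begin{enumerate}[i)]
\item There is an isomorphism $\phi\colon W_{\bar k}\to W'_{\bar k}$.
\item The automorphisms of $W_{\bar k}$ are the non-zero scalar multiples of the $U_u$.
\item Define $\xi_\sigma\in V$ by $\phi^{-1}\sigma(\phi)\in\bar k^\times U_{\xi_\sigma}$. Then $\xi$ is a cocycle, and its class $[W':W]\in H^1(k,V)$ is independent of $\phi$. This class vanishes if and only if $W\cong W'$ over $k$. For a third theta space $W''$, we have $[W'':W]=[W'':W']+[W':W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{2g}$ be a basis of $V$. Consider the $\bar k$-algebra with generators $x_1,\dots,x_{2g}$ and relations $x_i^2=1$, $x_ix_j=e(v_i,v_j)x_jx_i$. It has dimension at most $n^2$ and surjects onto $\End(W_{\bar k})$ by $x_i\mapsto U_{v_i}$, so this map is an isomorphism. The same holds for $W'$. By the Skolem--Noether theorem, there is a $\phi$ with $\phi U_{v_i}\phi^{-1}=U'_{v_i}$ for all $i$. For any $v$, the operator $\phi U_v\phi^{-1}$ is then a multiple of $U'_v$ with square $1$. This proves i).

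Each $U_u$ is an automorphism by b). Conversely, if $\alpha$ is an automorphism, then $\alpha U_v\alpha^{-1}=\chi(v)U_v$ for a character $\chi$ of $V$. We have $\chi=e(u,\cdot)$ for some $u$, and then $U_u^{-1}\alpha$ commutes with every $U_v$ and is a scalar. This proves ii).

By c), $\sigma(\phi)$ is again an isomorphism, so $\xi_\sigma$ is defined. The cocycle relation follows from $\phi^{-1}\sigma\tau(\phi)=\phi^{-1}\sigma(\phi)\cdot\sigma(\phi^{-1}\tau(\phi))$. Replacing $\phi$ by a multiple of $\phi U_u$ changes $\xi_\sigma$ by $\sigma u-u$. So the class is well defined, and it vanishes exactly when $\phi$ can be chosen with every $\phi^{-1}\sigma(\phi)$ scalar. By Hilbert's Theorem 90, this happens exactly when $\phi$ can be chosen over $k$. Additivity follows by composing isomorphisms.
\end{proof}

For $s\in W$ and $t$ in the dual space $W^\vee$, put
\[ b_v(s,t)=t(U_vs)\in\bar k. \]
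This is defined up to sign, and $\sigma(b_v(s,t)^2)=b_{\sigma v}(s,t)^2$ for $\sigma\in G_k$. Call $s$ \emph{general} if it lies in no eigenspace of any $U_v$ with $v\ne0$.

\begin{lemma}\label{l:invariants}
Let $W,W'$ be theta spaces over $k$. Let $s\in W$ be general, let $t\in W^\vee$ be non-zero, and let $s'\in W'$ and $t'\in W'^\vee$. If $b_v(s,t)^2=b_v(s',t')^2$ for all $v\in V$, then $[W':W]$ restricts to zero in $H^1(k(V),V)$.
\end{lemma}

\begin{proof}
Abbreviate the two families of numbers to $b_v$ and $b'_v$, and let $T=\{v\mid b_v\neq0\}$. We first show that $T$ spans $V$. The operator $X\colon x\mapsto t(x)s$ has image $\bar ks$, and \eqref{eq:expansion} gives $X=\frac1n\sum_{v\in T}b_vU_v$. If $u$ is orthogonal to $T$, then $U_u$ commutes with $X$ and so preserves $\bar ks$. As $s$ is general, $u=0$. Since $e$ is non-degenerate, $T$ spans $V$.

For $v\in T$, put $Y_v=U_v/b_v$ and $Y'_v=U'_v/b'_v$. An element $\sigma\in G_{k(V)}$ multiplies $U_v$ by a sign. As $s$ and $t$ are defined over $k$, it multiplies $b_v$ by the same sign. Hence $\sigma$ fixes $Y_v$, and likewise $Y'_v$.

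Let $\phi\colon W_{\bar k}\to W'_{\bar k}$ be an isomorphism. Since $b'_v=\pm b_v$, we have $\phi Y_v\phi^{-1}=\epsilon_vY'_v$ with $\epsilon_v=\pm1$. Applying $\sigma\in G_{k(V)}$ gives $\sigma(\phi)Y_v\sigma(\phi)^{-1}=\epsilon_vY'_v$. So $\phi^{-1}\sigma(\phi)$ commutes with $U_v$ for all $v\in T$. By b), $\xi_\sigma$ is orthogonal to $T$, and therefore $\xi_\sigma=0$.
\end{proof}

\section{Lattices in theta spaces}\label{s:lattices}

To apply Lemma \ref{l:invariants} we need $s$ and $t$ for which the $b_v(s,t)$ have small denominators and small conjugates. We treat denominators first.

Let $W$ be a theta space over $k=F_\p$, for a prime $\p$. Its \emph{splitting field} is the Galois extension $K$ of $k$ generated by $k(V)$, by $\sqrt{-1}$ and by the entries of the $U_v$ in a $k$-basis of $W$. We call $W$ \emph{unramified} if $K/k$ is unramified. Over $k(V,\sqrt{-1})$, the field $K$ is generated by the entries of $U_{v_1},\dots,U_{v_{2g}}$ for a basis $(v_i)$ of $V$. By c), each of these operators is defined over an extension of degree at most two. So $[K:k]$ divides
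\[ m=2^{2g+1}\cdot\#\Sp_{2g}(\F_2). \]
Define the ideal $\fa=2m\prod_{\p\in S}\p$ of $\OO_F$. Since $\#\Sp_{2g}(\F_2)=2^{g^2}\prod_{i=1}^g(4^i-1)<2^{2g^2+g}$, we have
\begin{equation}\label{eq:norma}
\log_2\Nm\fa\le\log_2N_S+(2g^2+3g+2)d.
\end{equation}

For a lattice $M$ over $\OO_k$ or $\OO_F$, write $M^\vee$ for its dual over that ring. We call an $\OO_k$-lattice $M\subset W$ \emph{admissible} if $b_v(s,t)\in\fa^{-1}\OO_{\bar k}$ for all $s\in M$, $t\in M^\vee$ and $v\in V$.

\begin{lemma}\label{l:local}
Let $W$ be a theta space over $k=F_\p$. Suppose that $\p\in S$, or $\p\mid2$, or $W$ is unramified. Then $W$ contains an admissible lattice.
\end{lemma}

\begin{proof}
Let $K$ be the splitting field and $\mathfrak D$ the different of $K/k$. Take any lattice $M_1\subset W$ and put
\[ \mathcal M=\sum_{v\in V}U_v(M_1\otimes\OO_K)\subset W_K,\qquad M=\mathcal M\cap W. \]
The $\OO_K$-lattice $\mathcal M$ is stable under the $U_v$ and under $\Gal(K/k)$.

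Let $(\omega_j)$ be an $\OO_k$-basis of $\OO_K$. Its dual basis $(\omega_j^*)$ for the trace form spans $\mathfrak D^{-1}$. Every $x\in\mathcal M$ satisfies $x=\sum_j\omega_j^*\Tr_{K/k}(\omega_jx)$, and the traces lie in $M$. Hence
\[ U_vM\subseteq\mathcal M\subseteq\mathfrak D^{-1}(M\otimes\OO_K), \]
and it is enough to check that $\fa\OO_K\subseteq\mathfrak D$.

This is clear if $K/k$ is unramified. In general, if $\nu$ is the ramification index, then $v_K(\mathfrak D)\le \nu-1+v_K(\nu)$ by \cite[III, \S6]{Serre}. Since $\nu\mid m$, we get $m\p\OO_K\subseteq\mathfrak D$. Finally, $\fa\subseteq m\p$ when $\p\in S$ or $\p\mid 2$.
\end{proof}

Now let $W$ be a theta space over $F$. We call an $\OO_F$-lattice $M\subset W$ \emph{admissible} if all of its completions $M_\p$ are. In that case
\begin{equation}\label{eq:denominators}
b_v(s,t)\in(\fa\fd)^{-1}\bar\Z\qquad\text{for } s\in M,\ t\in\fd^{-1}M^\vee.
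\end{equation}
Indeed, this holds at one prime of $\bar F$ above each $\p$ by definition. It holds at the others because $G_F$ permutes the numbers $\pm b_v(s,t)$.

For the conjugates we use Banaszczyk's transference theorem \cite[Thm.\ 2.1]{Ban}. It says that a lattice $\Lambda$ of full rank in a Euclidean space of dimension $D$, with dual lattice $\Lambda^*$, has successive minima satisfying $\lambda_D(\Lambda)\lambda_1(\Lambda^*)\le D$.

\begin{lemma}\label{l:short}
Let $W$ be a theta space over $F$ and let $M\subset W$ be an $\OO_F$-lattice. There exist a general $s\in M$, a non-zero $t\in\fd^{-1}M^\vee$ and real numbers $B_\tau\ge0$, indexed by the embeddings $\tau\colon F\to\C$, such that
\[ \sum_\tau B_\tau\le 3n^2d\qquad\text{and}\qquad|\iota(b_v(s,t))|\le B_\tau \]
for all $v\in V$ and all embeddings $\iota\colon\bar F\to\C$ extending $\tau$.
\end{lemma}

\begin{proof}
Put $W_\tau=W\otimes_{F,\tau}\C$. Since $H$ is stable under $G_F$, the finite group $H_\tau=\iota(H)\subset\GL(W_\tau)$ depends only on $\tau$. Complex conjugation $W_\tau\to W_{\bar\tau}$ carries $H_\tau$ to $H_{\bar\tau}$. By averaging, we can therefore choose $H_\tau$-invariant hermitian norms $\|\cdot\|_\tau$ on the $W_\tau$ for which the conjugation maps are isometries. Give $W^\vee_\tau$ the dual norm.

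The formula $\|x\|^2=\sum_\tau\|x\|_\tau^2$ defines Euclidean norms on $W\otimes_\Q\R$ and $W^\vee\otimes_\Q\R$. These spaces have dimension $nd$ and are dual to each other, as normed spaces, under the pairing
\[ (s,t)\mapsto\Tr_{F/\Q}t(s)=\sum_\tau\tau(t(s)). \]
The lattice dual to $M$ is $\fd^{-1}M^\vee$. Let $t$ be a shortest non-zero vector in it. By the transference theorem, $M$ contains a $\Q$-basis of $W$ consisting of vectors of norm at most $nd/\|t\|$. From this we extract an $F$-basis $s_1,\dots,s_n$.

Consider the $7^n$ vectors $\sum_jc_js_j$ with $c_j\in\{-3,\dots,3\}$. A subspace of $W_{\bar F}$ of dimension $n/2$ contains at most $7^{n/2}$ of them, because it projects injectively to some $n/2$ of the coordinates. There are $2(n^2-1)$ eigenspaces to avoid, and $2(n^2-1)<7^{n/2}$ for $n=2,4,8,\dots$. So one of these vectors, say $s$, is general. It satisfies $\|s\|\,\|t\|\le3n^2d$.

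Put $B_\tau=\|s\|_\tau\|t\|_\tau$. The first inequality follows from the Cauchy--Schwarz inequality. The second holds because $\iota(U_v)\in H_\tau$ is unitary.
\end{proof}

\section{Theta groups}\label{s:groups}

We now attach a theta space to each Selmer class. The constructions in this section are standard (compare \cite{CFOSS,PR}), and we include the proofs in the form that we need.

Let $\mathcal P$ be the Poincar\'e bundle on $A\times A^\vee$ and put $L=(1,\lambda)^*\mathcal P$. This is an ample line bundle on $A$, defined over $F$. The homomorphism $x\mapsto T_x^*L\otimes L^{-1}$, where $T_x$ is translation by $x$, is equal to $2\lambda$ \cite[Prop.\ 6.10]{GIT}. For $P\in A(k)$, set
\[ L_P=L\otimes\mathcal P|_{A\times\{\lambda(P)\}},\qquad W(P)=H^0(A_k,L_P). \]
By Riemann--Roch, $\dim W(P)=n$.

For $v\in V$, there is an isomorphism $T_v^*L_P\cong L_P$ over $\bar k$, unique up to a scalar. Composing it with pullback by $T_v$ gives an operator on $W(P)_{\bar k}$ whose square is a scalar. Let $U_v$ be a multiple of this operator with square $1$. Conditions a) and c) of Definition \ref{d:theta} are immediate. Condition b) is Mumford's identification of the commutator pairing of the theta group with the Weil pairing \cite[\S23]{Mumford}. So $W(P)$ is a theta space over $k$. We write $W_0$ for the theta space $W(0)$ over $F$.

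\begin{lemma}\label{l:kummer}
For $P\in A(k)$, we have $[W(P):W_0\otimes k]=\delta(P)$ in $H^1(k,V)$.
\end{lemma}

\begin{proof}
Choose $Q\in A(\bar k)$ with $2Q=P$. Then $T_Q^*L\cong L_P$ over $\bar k$. Pullback by $T_Q$, followed by such an isomorphism, gives a linear isomorphism $\phi\colon (W_0)_{\bar k}\to W(P)_{\bar k}$. Since translations commute, $\phi$ is an isomorphism of theta spaces. The operator $\phi^{-1}\sigma(\phi)$ is pullback by $T_{\sigma Q-Q}$ followed by an isomorphism of line bundles. It is therefore a multiple of $U_{\sigma Q-Q}$, and $\sigma\mapsto\sigma Q-Q$ represents $\delta(P)$.
\end{proof}

\begin{lemma}\label{l:unramified}
If $\p\notin S$ and $\p\nmid2$, then $W_0\otimes F_\p$ is unramified.
\end{lemma}

\begin{proof}
The field $k=F_\p(V,\sqrt{-1})$ is unramified over $F_\p$. Let $\mathcal A/\OO_k$ be the abelian scheme extending $A_k$. It is regular, so $L$ extends to a line bundle $\mathcal L$ on $\mathcal A$. Each $v\in V$ extends to a section of $\mathcal A[2]$.

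The bundle $T_v^*\mathcal L\otimes\mathcal L^{-1}$ is trivial on the generic fibre. It is then trivial on $\mathcal A$, since the special fibre is an irreducible principal divisor. An isomorphism $T_v^*\mathcal L\cong\mathcal L$ gives a multiple $U$ of $U_v$ which is defined over $k$. Its square is induced by an automorphism of $\mathcal L$, so it is a unit $c\in\OO_k^\times$. Thus $U_v=\pm U/\sqrt c$, and $k(\sqrt c)/k$ is unramified because $\p\nmid2$.
\end{proof}

\begin{proposition}\label{p:selmerspaces}
For each $\xi\in\Sel_2(A/F)$, there is a theta space $W_\xi$ over $F$ with $[W_\xi:W_0]=\xi$. It is unramified at every $\p\notin S$ with $\p\nmid2$.
\end{proposition}

\begin{proof}
The map $v\mapsto U_v$ is a Galois equivariant homomorphism $V\to\PGL(W_0\otimes\bar F)$. It sends $\xi$ to a class in $H^1(F,\PGL(W_0))$, that is, to a central simple algebra of degree $n$.

At each place $w$, the class $\xi$ restricts to $\delta(P)$ for some $P\in A(F_w)$. Identify $W(P)$ with $W_0\otimes F_w$ as a vector space. Then the map $\phi$ in Lemma \ref{l:kummer} shows that the algebra splits at $w$. By the Albert--Brauer--Hasse--Noether theorem, it splits over $F$. So, representing $\xi$ by a cocycle, we find $\phi\in\GL(W_0\otimes\bar F)$ with $\phi^{-1}\sigma(\phi)\in\bar F^\times U_{\xi_\sigma}$ for all $\sigma\in G_F$.

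Let $W_\xi$ be the vector space $W_0$ with the operators $U'_v=\phi U_v\phi^{-1}$. Conditions a) and b) are clear, and c) holds because
\[ \sigma(U'_v)=\pm\phi\,U_{\xi_\sigma}U_{\sigma v}U_{\xi_\sigma}^{-1}\,\phi^{-1}=\pm U'_{\sigma v}. \]
By construction, $[W_\xi:W_0]=\xi$.

If $\p\notin S$ and $\p\nmid2$, then multiplication by $2$ is finite \'etale on the abelian scheme extending $A$ at $\p$. So $\xi$ vanishes over a finite unramified extension of $F_\p$. Over that extension $W_\xi\cong W_0$ by Lemma \ref{l:twists}, and we conclude by Lemma \ref{l:unramified}.
\end{proof}

\section{Reduction steps}\label{s:reduction}

Let $\Sel^0\subseteq\Sel_2(A/F)$ be the subgroup of classes which vanish in $H^1(F_\p,V)$ for every $\p\mid2$. We reduce both theorems to a bound for the image of $\Sel^0$ under the restriction map
\[ \operatorname{res}\colon H^1(F,V)\to H^1(F(V),V). \]

\begin{lemma}\label{l:index}
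The index of $\Sel^0$ in $\Sel_2(A/F)$ is at most $2^{3gd}$, and the kernel of $\operatorname{res}$ has dimension at most $4g^3+2g^2$.
\end{lemma}

\begin{proof}
The quotient $\Sel_2(A/F)/\Sel^0$ embeds in $\prod_{\p\mid2}A(F_\p)/2A(F_\p)$. For $\p\mid2$, the group $A(F_\p)$ has a subgroup of finite index isomorphic to $\Z_2^{g[F_\p:\Q_2]}$. Hence
\[ \#\bigl(A(F_\p)/2A(F_\p)\bigr)=2^{g[F_\p:\Q_2]}\cdot\#A(F_\p)[2]\le2^{3g[F_\p:\Q_2]}, \]
which gives the first claim.

By inflation--restriction, the kernel of $\operatorname{res}$ is $H^1(\Gamma,V)$, where $\Gamma=\Gal(F(V)/F)\subseteq\Sp(V)$. The group $\Gamma$ is generated by at most $\log_2\#\Gamma\le2g^2+g$ elements. A cocycle is determined by its values on generators, so $\dim H^1(\Gamma,V)\le2g(2g^2+g)$.
\end{proof}

\begin{proposition}\label{p:count}
We have $\#\operatorname{res}(\Sel^0)\le(72n^4)^{2nd}\,(\Nm\fa\cdot\Delta_F)^{4n}$.
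\end{proposition}

\begin{proof}[Proof of Thms.\ \ref{t:main} and \ref{t:selmer} assuming Prop.\ \ref{p:count}]
We have $\log_2(72n^4)\le4g+8$. By \eqref{eq:norma} and Proposition \ref{p:count},
\[ \dim\operatorname{res}(\Sel^0)\le4n\bigl(\log_2(N_S\Delta_F)+(2g^2+5g+6)d\bigr). \]
By Lemma \ref{l:index}, $\dim\Sel_2(A/F)$ exceeds this dimension by at most $3gd+4g^3+2g^2$. Since $4n=2^{g+2}\ge2g^2$,
\[ 3gd+4g^3+2g^2\le(6g^3+4g^2)d\le4n(3g+2)d. \]
Adding the two bounds and using $2g^2+8g+8=2(g+2)^2$ gives Theorem \ref{t:selmer}.

Now let $C$ be as in Theorem \ref{t:main}. Its Jacobian $J$ is principally polarised over $F$. With $X=4^{(g+2)^2d}N_S\Delta_F$, Theorem \ref{t:selmer} gives $\rk J(F)\le2^{g+2}\log_2X$. By \eqref{eq:YYZ},
\[ \#C(F)\le10^{13}g^8\exp\Bigl(\frac{3\log g}{g}\cdot2^{g+2}\log_2X\Bigr)=10^{13}g^8X^{\kappa_g}. \qedhere \]
\end{proof}

\section{Counting argument}\label{s:count}

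For $\xi\in\Sel^0$, let $W_\xi$ be the theta space of Proposition \ref{p:selmerspaces}. We first choose lattices in these spaces which agree at the primes above $2$.

For each $\p\mid2$, fix an admissible lattice $\Lambda_\p\subset W_0\otimes F_\p$, using Lemma \ref{l:local}. Since $\xi$ vanishes at $\p$, Lemma \ref{l:twists} provides an isomorphism of theta spaces
\[ \psi_{\xi,\p}\colon W_\xi\otimes F_\p\to W_0\otimes F_\p \]
over $F_\p$. The lattice $\psi_{\xi,\p}^{-1}(\Lambda_\p)$ is then admissible. At every other prime, $W_\xi$ has an admissible lattice by Lemma \ref{l:local} and Proposition \ref{p:selmerspaces}. Moreover, any $\OO_F$-lattice in $W_\xi$ is admissible at all but finitely many primes. Changing such a lattice at finitely many primes, we obtain an admissible lattice $M_\xi\subset W_\xi$ with
\[ \psi_{\xi,\p}(M_{\xi,\p})=\Lambda_\p\qquad\text{for all }\p\mid2. \]

Choose $s_\xi\in M_\xi$ and $t_\xi\in\fd^{-1}M_\xi^\vee$ as in Lemma \ref{l:short}. Let $q$ be the least power of $2$ with
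\begin{equation}\label{eq:q}
q>36n^4(\Nm\fa\cdot\Delta_F)^{2/d}.
\end{equation}
Define the \emph{residue} of $\xi$ to be the image of $(\psi_{\xi,\p}(s_\xi),\ t_\xi\circ\psi_{\xi,\p}^{-1})_{\p\mid2}$ in
\[ \prod_{\p\mid2}\bigl(\Lambda_\p/q\Lambda_\p\bigr)\times\bigl(\fd^{-1}\Lambda_\p^\vee/q\fd^{-1}\Lambda_\p^\vee\bigr). \]
This set has $q^{2nd}$ elements.

\begin{lemma}\label{l:separate}
If $\xi,\xi'\in\Sel^0$ have the same residue, then $b_v(s_\xi,t_\xi)^2=b_v(s_{\xi'},t_{\xi'})^2$ for all $v\in V$.
\end{lemma}

\begin{proof}
Put $\gamma_v=b_v(s_\xi,t_\xi)^2-b_v(s_{\xi'},t_{\xi'})^2$. We claim that
\begin{equation}\label{eq:divisible}
\gamma_v\in q(\fa\fd)^{-2}\bar\Z.
\end{equation}
At the primes not dividing $2$, this follows from \eqref{eq:denominators}. Let $\p\mid2$. Since $\sigma(\gamma_v)=\gamma_{\sigma v}$ for $\sigma\in G_F$, it is enough to check \eqref{eq:divisible} for all $v$ under our fixed embedding of $\bar F$ in $\bar F_\p$.

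Let $(x,y)$ and $(x',y')$ be the elements of $\Lambda_\p\times\fd^{-1}\Lambda_\p^\vee$ attached to $\xi$ and $\xi'$. As $\psi_{\xi,\p}$ and $\psi_{\xi',\p}$ are isomorphisms of theta spaces, we may compute $\gamma_v$ in $W_0\otimes F_\p$:
\[ \gamma_v=\bigl(b_v(x,y)+b_v(x',y')\bigr)\bigl(b_v(x-x',y)+b_v(x',y-y')\bigr). \]
Since $\Lambda_\p$ is admissible, the first factor lies in $(\fa\fd)^{-1}\OO_{\bar F_\p}$. Since the residues agree, the second lies in $q(\fa\fd)^{-1}\OO_{\bar F_\p}$. This proves \eqref{eq:divisible}.

Suppose that $\gamma_v\ne0$, and let $E=F(\gamma_v)$. Then \eqref{eq:divisible} and \eqref{eq:q} give
\[ |\Nm_{E/\Q}\gamma_v|^{1/[E:F]}\ge q^d(\Nm\fa\cdot\Delta_F)^{-2}>(6n^2)^{2d}. \]
On the other hand, let $B_\tau$ and $B'_\tau$ be the numbers given by Lemma \ref{l:short} for $\xi$ and $\xi'$. Every embedding of $E$ extending $\tau$ sends $\gamma_v$ to a number of absolute value at most $(B_\tau+B'_\tau)^2$. Also $\sum_\tau(B_\tau+B'_\tau)\le6n^2d$. By the inequality of arithmetic and geometric means,
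\[ |\Nm_{E/\Q}\gamma_v|^{1/[E:F]}\le\prod_\tau(B_\tau+B'_\tau)^2\le(6n^2)^{2d}. \]
This is a contradiction, so $\gamma_v=0$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{p:count}]
Suppose that $\xi,\xi'\in\Sel^0$ have the same residue. By Lemmas \ref{l:separate} and \ref{l:invariants}, the class $[W_{\xi'}:W_\xi]=\xi'-\xi$ is killed by $\operatorname{res}$. So $\operatorname{res}(\xi)$ depends only on the residue of $\xi$, and $\#\operatorname{res}(\Sel^0)\le q^{2nd}$. By the choice of $q$, we have $q\le72n^4(\Nm\fa\cdot\Delta_F)^{2/d}$, and the proposition follows.
\end{proof}

\begin{remark}\label{r:poly}
For fixed $F$ and $S$, the bound of Theorem \ref{t:main} is still doubly exponential in $g$. The natural goal is a bound polynomial in $g$. By \eqref{eq:YYZ}, this would follow from a bound for $\rk J(F)$ which is linear in $g$, like the one that the Grothendieck--Ogg--Shafarevich formula gives over function fields. We have neither proved nor disproved such a bound.

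It would hold if Shafarevich's question on finite generation (see \cite[\S1]{SZ}) had a positive answer. Indeed, let $G$ be the Galois group of the maximal extension of $F$ unramified outside $S$, $2$ and $\infty$. If $G$ is topologically generated by $r$ elements, then
\[ \dim\Sel_2(J/F)\le\dim H^1(G,J[2])\le2gr, \]
and \eqref{eq:YYZ} gives $\#C(F)\le10^{13}g^{8+6r}$.

In our argument the factor $2^g$ is the dimension of the space in which we count residues, and it cannot be lowered by choosing that space differently. By the proof of Lemma \ref{l:twists}, operators satisfying a) and b) of Definition \ref{d:theta} generate a full matrix algebra of degree $2^g$. So every space on which they act has dimension divisible by $2^g$.
\end{remark}

\end{document}
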